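\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{problem}{Problem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bu}{{\bf u}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{{\rm Err}}

\begin{document}

\title{\sc Contactless rebound in a nonlinear fluid-structure interaction problem modeling the impact of a viscoelastic shell in an incompressible, viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
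\maketitle

\begin{abstract}
We study the impact of a deformable body on a rigid wall across a layer of fluid governed by the 2D incompressible Navier-Stokes equations, with the no-slip condition on both surfaces. The body is a heavy frame, free to move vertically, whose curved face is a light, weakly damped, linearly viscoelastic shell. The body never touches the wall. We prove that it nevertheless bounces back when the dimensionless impact speed $\lambda$ exceeds $4/(3\pi)$. The coefficient of restitution has an explicit positive lower bound, which persists as the viscosity and density of the fluid tend to zero at a fixed small Reynolds number. For Stokes flow and a massless shell, the threshold $4/(3\pi)$ is sharp, and the bound is the exact limit when $\lambda<1$.

The proof identifies the contact law left behind by the fluid. The wall holds the body until the time integral of the contact force, weighted by the curvature at the contact point, returns to zero.
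\end{abstract}

\section{Introduction}

We study a moving boundary, fluid-structure interaction (FSI) problem in which a deformable body is thrown at a flat wall through an incompressible, viscous fluid in 2D. The lower face of the body is a linearly viscoelastic shell clamped to a rigid frame. The fluid sticks to the shell and to the wall, and it leaves the gap through two lateral sections on which the dynamic pressure is prescribed. This is a variant of the fluid-shell problem of Muha and \v{C}ani\'{c} \cite{MC}. We keep the bending terms of their Koiter model, give the shell a curved rest shape, and let the clamps move, so that the structure can arrive at the wall and leave it as a whole.

The weak solutions constructed in \cite{CDEG,G,MC} exist until the structure touches the opposite boundary. Much is now known about whether this happens. A rigid disk does not reach a wall in finite time \cite{H}. Grandmont and Hillairet \cite{GH} proved the same for a damped periodic beam. For the undamped beam, solutions allowing contact were constructed in \cite{CGH} and strong solutions up to contact in \cite{SS}, and Liu \cite{Liu} recently excluded contact. Collisions do occur for rough bodies \cite{GVH} and under slip conditions \cite{GVHW,TW}.

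The no-contact theorems do not say what the outcome of an impact is. For a rigid body with the lubrication drag, the limit of small viscosity is the gluey particle model of Maury \cite{M}, in which all of the incoming kinetic energy is lost. Elastic bodies, however, are observed to bounce. The classical explanation is the elastohydrodynamic theory of Davis, Serayssol and Hinch \cite{DSH}, which is asymptotic and numerical. Gravina, Schwarzacher, Sou\v{c}ek and T\r{u}ma \cite{GSST} asked whether a rebound without contact can survive the limit of vanishing viscosity. They proved that it can in a reduced system of ordinary differential equations with a prescribed drag law, and they conjectured that a qualitative change of shape is needed. For the coupled partial differential equations, the evidence known to us is numerical \cite{GSST,R}.

In this manuscript we prove contactless rebound for the coupled problem and compute its speed. Let $M$ be the mass of the frame and $v$ its speed. Let $2L$, $C_2$ and $\kappa$ be the length, bending stiffness and rest curvature of the shell. Set
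\begin{equation}\label{lambda}
\lambda=\frac{v}{\kappa}\sqrt{\frac{3M}{2C_2L}},\qquad \lambda_c=\frac{4}{3\pi}.
\end{equation}
For $\lambda>\lambda_c$ define $e(\lambda)=\sqrt{1-x_*^2/\lambda^2}$, where $x_*\in(0,\lambda)$ solves
\begin{equation}\label{restitution}
\int_0^{x_*}\frac{x(1+x)}{\sqrt{\lambda^2-x^2}}\,dx
=2\int_0^{\min\{1,\lambda\}}\frac{x(1-x)}{\sqrt{\lambda^2-x^2}}\,dx .
\end{equation}
Then $0<e<1$, $e(1)\approx0.71$, and $e(\lambda)\to1$ as $\lambda\to\infty$. For a light, weakly damped shell we obtain the following results, each up to an arbitrarily small error.
\begin{itemize}
\item If $\lambda>\lambda_c$, the body never touches the wall and leaves it with speed at least $e(\lambda)v$. This holds for a fixed body and a fixed small Reynolds number, uniformly as the viscosity tends to zero (Theorem~\ref{main}).
\item For Stokes flow and a massless shell, the exit speed equals $e(\lambda)v$ if $\lambda_c<\lambda<1$, and the body does not escape if $\lambda\le\lambda_c$ (Theorem~\ref{mainStokes}).
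\end{itemize}

The {\bf main novelty} is the contact law behind these statements. Let $h$ be the gap and $\mu$ the viscosity. As $\mu\to0$, the quantity $6\mu\int h^{-1}$ stays bounded and concentrates on the contact set. In the setting of Theorem~\ref{mainStokes} its limit $A$ satisfies
\begin{equation}\label{law}
\dot A=kF,\qquad A\ge0,\qquad A=0\ \text{ out of contact},
\end{equation}
where $F$ is the contact force and $k$ is the curvature at the contact point. While $A>0$ the body cannot leave, even if $F$ is negative. If $k$ is constant, the wall takes back all of the impulse that it has delivered, and \eqref{law} is the law of \cite{M}. An elastic face is flatter under compression than under tension, so $A$ returns to zero earlier. This confirms that the change of shape is the cause of the rebound, as proposed in \cite{GSST}. It also shows that the face need not lose its strict convexity. It is enough that the curvature at the tip drops by more than the fraction $4/(3\pi)$.

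The starting point of the proof is the test function of Grandmont and Hillairet \cite{GH}, which extends to FSI the entropy estimate of Bernis and Friedman \cite{BF}. We need the resulting identity with errors that are uniform in $\mu$ and that vanish with the energy lost to the fluid. The {\bf main difficulty} is that in a fast impact the face flattens on an interval, and the limit could contain trapped pockets of fluid which absorb energy. We exclude them by a stability estimate for the equilibria of the shell. Equality in \eqref{law} requires a further argument, which rules out concentration of the shear force in the gap.

Our results have the following limits. We consider motions that are symmetric about the axis of the body. The density of the fluid vanishes together with its viscosity, which is the regime of \cite{DSH}; the inviscid limit at fixed density is not treated. For $\lambda\ge1$ we do not prove that the bound $e(\lambda)$ is attained.

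Sections~\ref{sec:problem}--\ref{sec:limit} deal with the Navier-Stokes case. Sharpness in the Stokes case is proved in Section~\ref{sec:stokes}, and weak solutions are constructed in the Appendix.

\section{Problem description}\label{sec:problem}

We choose the units of length, mass and time so that $L=1$, $C_2=1$ and $M=24$. Then $\lambda=6v/\kappa$. Let $I=(-1,1)$. For functions of $(t,z)$, dots and primes denote derivatives in $t$ and $z$. The face of the body is the graph of
$$
h(t,z)=b(t)+\frac\kappa2z^2+\eta(t,z),\qquad z\in I,
$$
where $b$ is the position of the frame and $\eta$ is the displacement of the shell. The fluid occupies
$$
\Omega_h(t)=\{(z,r):z\in I,\ 0<r<h(t,z)\}.
$$
We denote by $\Gamma$ the two lateral sections $z=\pm1$, and by $\bn$ the outer unit normal.

{\bf The fluid problem:} The velocity $\bu=(u_1,u_2)$ and the pressure $p$ satisfy
\begin{equation}\label{NS}
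\rho_f(\partial_t\bu+\bu\cdot\nabla\bu)=\nabla\cdot\sigma,\qquad\nabla\cdot\bu=0\qquad\text{in }\Omega_h(t),
\end{equation}
with $\sigma=-p{\bf I}+\mu(\nabla\bu+\nabla\bu^T)$, and
\begin{equation}\label{BC}
\bu=0\ \text{ on }r=0,\qquad
\mu\partial_{\bn}\bu=\Big(p+\frac{\rho_f}2|\bu|^2\Big)\bn\ \text{ on }\Gamma.
\end{equation}
In contrast with \cite{MC}, we do not impose $u_2=0$ on $\Gamma$, because the upper end points of $\Gamma$ move.

{\bf The structure problem:} The shell has mass $\rho_s$ per unit length and viscosity $D>0$. The shell and the frame obey
\begin{equation}\label{shell}
\begin{gathered}
\rho_s\ddot h+\eta''''+D\dot\eta''''=f\ \text{ in }I,\qquad\eta=\eta'=0\ \text{ at }z=\pm1,\\
24\,\ddot b=\big[\eta'''+D\dot\eta'''\big]_{z=-1}^{z=1}.
\end{gathered}
\end{equation}
No external force acts on the body.

{\bf The coupling} consists of the kinematic and dynamic conditions
\begin{equation}\label{coupling}
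\bu=\dot h\,{\bf e}_r,\qquad f=-\sqrt{1+h'^2}\;\sigma\bn\cdot{\bf e}_r\qquad\text{on }r=h(t,z).
\end{equation}
At the {\bf initial time} the body is undeformed and translates toward the wall:
\begin{equation}\label{IC}
h(0)=h_0:=b_0+\frac\kappa2z^2,\qquad\dot h(0)=\dot b(0)=-v,\qquad\bu(0)=\bu_0 .
\end{equation}
Here $b_0,v>0$, and $\bu_0\in H^1$ is a fixed divergence-free field which satisfies the no-slip conditions and has the symmetry below.

\begin{problem}\label{FSI}
Find $\bu$, $p$, $b$ and $\eta$ satisfying \eqref{NS}--\eqref{IC}, with $u_1$ odd in $z$, and $u_2$, $p$, $\eta$ even in $z$.
\end{problem}

We always assume that
\begin{equation}\label{range}
0<\mu,D\le1,\qquad0\le\rho_f\le\min\{\mu,D\},\qquad0\le\rho_s\le D,
\end{equation}
and we fix a final time $T$. The ratio $\rho_f/\mu$ plays the role of the Reynolds number. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\kappa,v,b_0,\bu_0$ and $T$. We write $\|\cdot\|$ for the $L^2$ norm on $I$ or on $\Omega_h$.

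\subsection{The energy of the problem}

Define
$$
\cE(h)=\frac12\|h''-\kappa\|^2,\qquad
E=\frac{\rho_f}2\|\bu\|^2+\frac{\rho_s}2\|\dot h\|^2+12\dot b^2+\cE(h),\qquad
\cD=\mu\|\nabla\bu\|^2 .
$$
Differentiating $u_1(z,h(z))=0$ and using $\nabla\cdot\bu=0$ gives $\partial_r\bu\cdot\bn=0$ on the shell. Therefore $\sigma\bn\cdot{\bf e}_r=(\mu\partial_{\bn}\bu-p\bn)\cdot{\bf e}_r$ there. Multiplying the equations by the velocities then leads to the energy inequality
\begin{equation}\label{EI}
E(t)+\int_0^t\big(\cD+D\|\dot h''\|^2\big)\le E(0)=12v^2+O(\rho_f+\rho_s).
\end{equation}
In particular,
\begin{equation}\label{Ebounds}
\|h(t)\|_{H^2}\le C_0,\qquad\int_0^T\big(\cD+D\|\dot h\|_{H^2}^2\big)\le C .
\end{equation}

Let $\cK$ be the set of even, non-negative $h\in H^2(I)$ with $h'(1)=\kappa$ and $\|h\|_{H^2}\le C_0$. For $h\in\cK$ we write $b=h(1)-\kappa/2$. There is a $d\in(0,1/3)$ such that $h'\ge\kappa/2$ on $[1-3d,1]$ for all $h\in\cK$. Hence
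\begin{equation}\label{ends}
h(z)\ge\kappa d/2\qquad\text{for }|z|\ge1-2d,\ h\in\cK .
\end{equation}

\section{The reduced problem and the coefficient of restitution}

\subsection{Equilibria in contact with the wall}

We first describe the shapes which a shell without mass or damping can take in the limit $\mu\to0$.

\begin{definition}
A function $h\in\cK\cap H^3(I)$ is a contact equilibrium if it has a zero, is a polynomial of degree at most four on each component of $\{h>0\}$, and has degree at most three on the components adjacent to $z=\pm1$. We write $F[h]=2h'''(1)$.
\end{definition}

Here $F[h]$ is the force on the frame. The quartic pieces correspond to pockets of fluid trapped at constant pressure.

Fix $b>-\kappa/2$ and set $H=b+\kappa/2$. For $s\in(0,1]$, consider the even $C^1$ function which vanishes for $|z|\le1-s$, is cubic on $[1-s,1]$, and has value $H$ and slope $\kappa$ at $z=1$. Its second derivative at $(1-s)+$, its force, and its elastic energy are
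$$
k(s)=\frac{2(3H-\kappa s)}{s^2},\quad F(s)=\frac{12(\kappa s-2H)}{s^3},\quad
W(s)=\frac{12H^2}{s^3}-\frac{12H\kappa}{s^2}+\frac{4\kappa^2}{s}-\kappa^2 .
$$
They satisfy
\begin{equation}\label{derivs}
\partial_sW=-k^2,\qquad\partial_sF=12k/s^2,\qquad\partial_bW=-F .
\end{equation}
Let $s^*=\min\{1,3H/\kappa\}$. We denote by $h_b^*$ the function with $s=s^*$, and by $k^*(b)$, $F^*(b)$, $W^*(b)$ the corresponding values. Then
\begin{equation}\label{star}
\begin{array}{llll}
k^*=\kappa+6b,&F^*=-24b,&W^*=12b^2,&\text{if }b\ge-\kappa/6,\\[1mm]
k^*=0,&F^*=\dfrac{4\kappa^3}{9H^2},&W^*=\dfrac{4\kappa^3}{9H}-\kappa^2,&\text{if }b\le-\kappa/6 .
\end{array}
\end{equation}
In the first case the shell touches the wall at one point, and in the second it lies on the wall along $|z|\le 1-s^*$. The function $F^*$ is locally Lipschitz, and $dW^*/db=-F^*$.

\begin{lemma}\label{stability}{\bf (Stability of the force)}
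Let $h$ be a contact equilibrium and let $X=\cE(h)-W^*(b)$. Then $X\ge0$, with equality only if $h=h^*_b$. The difference $G=F^*(b)-F[h]$ satisfies
\begin{equation}\label{stab}
0\le G\le CX^{2/3},\qquad(1-s^*)G\le CX,\qquad k^*G\le12X .
\end{equation}
\end{lemma}

\proof
Let $Z$ be the zero set of $h$ and let $1-s$ be its largest element. By \eqref{ends}, $s\ge2d$. On $[1-s,1]$ the function $h$ is the cubic described above. Since $h\ge0$, we have $k(s)\ge0$, that is, $s\le s^*$.

On an inner component $(z_1,z_2)$ of $\{h>0\}$, the function $h$ is a multiple of $(z-z_1)^2(z-z_2)^2$. Thus $h''(z_1)=h''(z_2)$, and the mean of $h''^2$ over the component is $h''(z_1)^2/5$. Moreover, $h''=h'''=0$ a.e.\ on $Z$. Since $h''$ is absolutely continuous, it follows that $h''=k(s)$ at every point of $Z$, and that $|Z|=0$ unless $k(s)=0$. With \eqref{derivs} we obtain
$$
X=\int_s^{s^*}k(a)^2\,da+\frac{(1-s)k(s)^2}5,\qquad G=\int_s^{s^*}\frac{12k(a)}{a^2}\,da\ge0 .
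$$
This proves the first assertion.

On $[s,s^*]$ we have $2\kappa\le-\partial_ak\le C$. Therefore
$$
G\le C\big(k(s)^2-k^{*2}\big),\qquad X\ge c\big(k(s)^3-k^{*3}\big)\ge c\big(k(s)^2-k^{*2}\big)^{3/2},
$$
which gives the first bound in \eqref{stab}. The second follows from $G\le Ck(s)^2$ and $1-s^*\le1-s$. The third is trivial if $k^*=0$. Otherwise $s^*=1$ and $k(a)\ge k^*/a^2$, so that $k^*G\le12\int_s^1k^2\le12X$.
\qed

\subsection{The attached motion}

Let $t_0=b_0/v$. We denote by $\beta$ the $C^1$ motion of a frame whose shell stays attached to the wall after time $t_0$:
\begin{equation}\label{beta}
\beta(t)=b_0-vt\ \text{ for }t\le t_0,\qquad24\ddot\beta=F^*(\beta)\ \text{ for }t>t_0 .
\end{equation}
For $t\ge t_0$ we have $12\dot\beta^2+W^*(\beta)=12v^2$. Since $W^*\to\infty$ as $b\to-\kappa/2$, the frame turns around and returns to $\beta=0$ at some time $t_1$. After that $\beta=v\sin(t-t_1)$, and the frame reaches its highest point at $t_2=t_1+\pi/2$. In accordance with \eqref{law}, set
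$$
A^*(t)=\int_{t_0}^tk^*(\beta)F^*(\beta).
$$

\begin{lemma}\label{ODE}
The function $A^*$ is positive on $(t_0,t_1]$ and strictly decreasing on $[t_1,t_2]$. It has a zero $t_*\in(t_1,t_2)$ if and only if $\lambda>\lambda_c$, and then $\dot\beta(t_*)=e(\lambda)v$. For $\lambda\ge1$ we have $e(\lambda)>\sqrt{1-\lambda^{-2}}$.
\end{lemma}

\proof
Put $x=6|\beta|/\kappa$. By \eqref{star}, the product $k^*F^*$ equals $4\kappa^2x(1-x)_+$ when $\beta\le0$, and $-4\kappa^2x(1+x)$ when $\beta\ge0$. Wherever it is non-zero, $|\dot x|=\sqrt{\lambda^2-x^2}$. This gives the first assertion, and it shows that $A^*(t_*)=0$ is equation \eqref{restitution}.

If $\lambda\le1$, then $\beta(t_0+\theta)=-v\sin\theta$, and
\begin{equation}\label{explicit}
A^*(t_0+\theta)=\kappa^2\lambda\big[4(1-\cos\theta)-\lambda(2\theta-\sin2\theta)\big].
\end{equation}
In particular, $A^*(t_2)=\kappa^2\lambda(4-3\pi\lambda)$. If $\lambda\ge1$, the value of $A^*$ when $\beta=\kappa/6$ is
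$$
-4\kappa^2\int_0^1\frac{x(3x-1)}{\sqrt{\lambda^2-x^2}}\,dx .
$$
This is negative, because $\int_0^1x(3x-1)\,dx>0$, the numerator changes sign once, and the denominator decreases. Hence $x_*<1$.
\qed

\section{Weak solutions}

\subsection{Notation and function spaces}

The space of structure velocities is
$$
\cX=\{\psi\in H^2(I):\psi\text{ is even},\ \psi'(1)=0\}.
$$
We describe fluid velocities by stream functions on the reference domain $\Omega=I\times(0,1)$, with coordinates $z$ and $y=r/h$. Let $\cH$ be the space of $\phi\in H^2(\Omega)$ which are odd in $z$ and satisfy
$$
\phi=\partial_y\phi=0\ \text{ at }y=0,\qquad\partial_y\phi=0\ \text{ at }y=1,\qquad\psi_\phi:=\partial_z\phi(\cdot,1)\in\cX .
$$
Its norm is $\|\phi\|_{H^2}+\|\psi_\phi\|_{H^2}$. For a positive $h\in\cK$ set
$$
\bq_h[\phi]=(-\partial_r,\partial_z)\big(\phi(z,r/h)\big)=\Big(-\frac{\partial_y\phi}h,\ \partial_z\phi-\frac{yh'}h\partial_y\phi\Big).
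$$
Multiplication by a function in $H^1(I)$ is bounded on $H^1(\Omega)$, because $H^1(\Omega)\subset L^\infty_zL^2_y$. Therefore $\phi\mapsto(\bq_h[\phi],\psi_\phi)$ is an isomorphism from $\cH$ onto the symmetric pairs $(\bq,\psi)\in H^1(\Omega_h)^2\times\cX$ such that $\nabla\cdot\bq=0$, $\bq=0$ on the wall, and $\bq=\psi{\bf e}_r$ on the shell. Its norm and that of its inverse are controlled by $\min h$.

We also write
\begin{gather*}
\cM=h''+D\dot h'',\\
{\sf c}(\bu,\bq)=-\int_{\Omega_h}(\bu\cdot\nabla)\bq\cdot\bu+\int_\Gamma\Big((\bu\cdot\bn)(\bu\cdot\bq)-\frac12|\bu|^2\bq\cdot\bn\Big).
\end{gather*}

\subsection{Weak solution on the moving domain}

\begin{definition}\label{defWS}
A pair $(\bu,h)$ is a weak solution of Problem~\ref{FSI} on $[0,T]$ if the following hold.
\begin{enumerate}
\item $h\in H^1(0,T;H^2(I))$ is positive on $[0,T]\times\bar I$, and $h(0)=h_0$.
\item $\bu=\bq_h[\phi]$ and $\dot h=\psi_\phi$ for some $\phi\in L^2(0,T;\cH)$.
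\item The energy inequality \eqref{EI} holds for a.e.\ $t$.
\item For every $\tilde\phi\in H^1(0,T;\cH)$, with $\bq=\bq_h[\tilde\phi]$ and $\psi=\psi_{\tilde\phi}$, and for a.e.\ $t$,
\begin{equation}\label{WF}
\begin{split}
&\Big[\rho_f\int_{\Omega_h}\bu\cdot\bq+\rho_s\int_I\dot h\psi+24\dot b\,\psi(1)\Big]_0^t\\
&\quad-\int_0^t\Big(\rho_f\int_{\Omega_h}\bu\cdot\partial_t\bq+\rho_s\int_I\dot h\dot\psi+24\dot b\,\dot\psi(1)\Big)\\
&\quad+\int_0^t\Big(\rho_f{\sf c}(\bu,\bq)+\mu\int_{\Omega_h}\nabla\bu:\nabla\bq+\int_I\cM\psi''\Big)=0,
\end{split}
\end{equation}
where the bracket at time $0$ is evaluated with the data \eqref{IC}.
\end{enumerate}
\end{definition}

\begin{proposition}\label{existence}
Under assumption \eqref{range}, Problem~\ref{FSI} has a weak solution on $[0,T]$.
\end{proposition}

The proof is given in the Appendix. Everything below applies to every weak solution, so uniqueness is not needed.

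\section{Uniform estimates of the gap}

\subsection{The test functions}

Let $\chi(y)=3y^2-2y^3$. Following \cite{H,GH}, we extend $\psi\in\cX$ into the fluid by
\begin{equation}\label{w}
\bw=\bq_h[\Psi\chi]=\Big(-\frac{\Psi}h\chi'(y),\ \Psi'\chi(y)-\frac{\Psi h'}h\,y\chi'(y)\Big),\qquad\Psi(z)=\int_0^z\psi .
\end{equation}
We refer to the use of $(\bw,\psi)$ in \eqref{WF} as testing with $\Psi$. Since $h$ and $h'$ are bounded,
\begin{equation}\label{wbounds}
|\bw|\le C\Big(\frac{|\Psi|}h+|\Psi'|\Big),\qquad
h|\partial_t\bw|\le C\Big(|\dot\Psi|+|\dot\Psi'|+\Big(\frac{|\Psi|}h+|\Psi'|\Big)\|\dot h\|_{C^1}\Big).
\end{equation}
The gradient $\nabla\bw$ consists of the entry $\partial_rw_1=-\Psi\chi''/h^2$, the term $\Psi''\chi$ in $\partial_zw_2$, and terms bounded by
\begin{equation}\label{wgrad}
C\Big(\frac{|\Psi'|}h+\frac{|\Psi h''|}h+\frac{|\Psi h'|}{h^2}\Big).
\end{equation}

Set $Q=\int_0^z\dot h$. The boundary conditions and the oddness of $u_1$ imply
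\begin{equation}\label{column}
\int_0^hu_1\,dr=-Q,\qquad\|\bu/h\|\le\|\nabla\bu\|,\qquad\sup_z\int_0^hu_1^2\,dr\le2\|\bu\|\|\nabla\bu\| .
\end{equation}
Since $u_1$ vanishes at $r=0$ and $r=h$, and $\chi'''=-12$, integration by parts in $r$ gives $\int_{\Omega_h}\partial_ru_1\partial_rw_1=12\int_IQ\Psi h^{-3}$. Together with \eqref{wgrad}, this yields the lubrication formula
\begin{equation}\label{Reynolds}
\Big|\int_{\Omega_h}\nabla\bu:\nabla\bw-12\int_I\frac{Q\Psi}{h^3}\Big|\le C\|\nabla\bu\|\,\cN(\Psi),
\end{equation}
where
$$
\cN(\Psi)^2=\int_I\Big(\Psi''^2+\frac{\Psi'^2}h+\frac{\Psi^2h''^2}h+\frac{\Psi^2h'^2}{h^3}\Big).
$$

\subsection{The balance of the reciprocal gap}

Fix an even $\xi\in C_c^\infty(I)$ with $0\le\xi\le1$ and $\xi=1$ on $[-1+d,1-d]$. Define
$$
g=\xi h',\qquad m=6\mu\int_I\frac{\xi^2}h .
$$
We will test with $\Psi=\xi g$. The cut-off produces the bilinear form
$$
\cR(\alpha,\gamma)=\int_I\big((4\xi'\alpha'+\xi''\alpha)\gamma''+3\xi''\alpha'\gamma'+\xi'''\alpha'\gamma\big).
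$$
It satisfies $|\cR(\alpha,\gamma)|\le C\|\alpha\|_{H^1}\|\gamma''\|$ for $\gamma\in H^2_0(I)$, and
\begin{equation}\label{Rid}
\int_I\alpha'(\xi\gamma)'''=\int_I(\xi\alpha)'\gamma'''+\cR(\alpha,\gamma),\qquad\alpha\in H^1(I),\ \gamma\in C_c^\infty(I).
\end{equation}
Finally, set
$$
\Pi(h)=-\|g''\|^2+\cR(h',g).
$$
If $h\in H^3(I)$, then \eqref{Rid} and density give $\Pi(h)=-\int_Ih'''(\xi^2h')''$. Hence
\begin{equation}\label{Pistar}
\Pi\Big(b+\frac\kappa2z^2\Big)=0,\qquad\Pi(h_b^*)=k^*(b)F^*(b)\quad\text{if }h_b^*\in\cK .
\end{equation}

\begin{proposition}\label{gap}{\bf (The uniform gap estimates)}
Every weak solution on $[0,T']$, $T'\le T$, satisfies
\begin{equation}\label{gapbound}
\sup_t\big(m+D\|g''\|^2\big)+\int_0^{T'}\|g''\|^2\le C,\qquad h\ge c\mu^3 .
\end{equation}
Moreover, for a.e.\ $t$,
\begin{equation}\label{balance}
m(t)+\frac D2\Big[\|g''\|^2\Big]_0^t=\int_0^t\big(\Pi(h)+D\cR(\dot h',g)\big)+\Err(t),
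\end{equation}
where
\begin{equation}\label{err}
|\Err(t)|\le C\Big(\mu+\Big(\frac{\rho_f+\rho_s}D\Big)^{1/2}+\Big(\int_0^t\cD\Big)^{1/2}\Big).
\end{equation}
\end{proposition}

\proof
{\bf Step 1: Admissibility of the test.} Let $J$ be an even mollifier in $z$, and test with $\Psi_J=\xi J^2g$. Denote by ${\mathcal I}(\Psi_J)$ the sum of all terms in \eqref{WF} except the one containing $\cM$. By \eqref{Rid} with $\alpha=h'+D\dot h'$,
\begin{equation}\label{moll}
\frac D2\Big[\|(Jg)''\|^2\Big]_0^t+\int_0^t\|(Jg)''\|^2=\int_0^t\cR(h'+D\dot h',J^2g)+{\mathcal I}(\Psi_J).
\end{equation}
In this step constants may depend on $\min h$ and on the parameters, but not on $J$. We have
$$
\|\bw\|\le C,\qquad\|\partial_t\bw\|\le C\|\dot h\|_{H^2},\qquad\|\nabla\bw\|\le C\|(Jg)''\| .
$$
Furthermore, $\bw$ vanishes near $\Gamma$, and $\rho_f\|\bu\|_{L^4}^2\le C\|\nabla\bu\|$ by Ladyzhenskaya's inequality and \eqref{EI}. So the right-hand side of \eqref{moll} is at most $C+C(\int_0^t\|(Jg)''\|^2)^{1/2}$. It follows that $g\in L^\infty(0,T';H^2)$.

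As $J$ tends to the identity, $\Psi_J\to\Psi=\xi g$ in $H^1(0,T';H^1)\cap L^2(0,T';H^2)$. Passing to the limit in \eqref{moll} gives \eqref{balance} with $\Err={\mathcal I}(\Psi)+m(t)$.

{\bf Step 2: Weighted bounds.} From now on the constants are uniform. Let $K=1+\|\xi h''\|_{L^\infty}$. Since $\xi h''=g'-\xi'h'$ and $\|g'\|\le C$, we have $K^2\le C(1+\|g''\|)$. Also,
$$
|\Psi'|+|\Psi h''|\le CK,\qquad\|\Psi\|_{H^1}\le C,\qquad\|\Psi''\|\le C\|g''\| .
$$
Integration by parts gives
$$
\int_I\frac{h'^4}{h^2}=-\frac{2\kappa^3}{h(1)}+3\int_I\frac{h'^2h''}h,\qquad
\int_I\frac{\xi^4h'^4}{h^3}=\frac32\int_I\frac{\xi^4h'^2h''}{h^2}+\frac12\int_I\frac{(\xi^4)'h'^3}{h^2}.
$$
The last integral is bounded by \eqref{ends}. By the Cauchy-Schwarz inequality,
$$
\int_I\frac{\Psi^2}h\le C,\qquad\int_I\frac{\Psi^2h'^2}{h^3}\le C+CK^2\int_I\frac1h .
$$
Since $\mu\int_Ih^{-1}\le C+m$, we conclude, using \eqref{wbounds}, that
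\begin{equation}\label{weighted}
\sqrt\mu\,\cN(\Psi)\le C(1+m+\|g''\|),\qquad\|\bw\|\le C,\qquad\|h\partial_t\bw\|\le C\|\dot h\|_{H^2}.
\end{equation}

{\bf Step 3: The terms of ${\m{I}}(\Psi)$.}
Because $Q'=\dot h$,
$$
12\mu\int_I\frac{Q\xi^2h'}{h^3}=-\dot m+6\mu\int_I\frac{Q(\xi^2)'}{h^2}.
$$
By \eqref{ends}, \eqref{column}, \eqref{Reynolds} and \eqref{weighted}, the viscous term therefore equals $-\dot m$ up to an error $C\sqrt\cD\,(1+m+\|g''\|)$.

The frame does not contribute, since $\psi(1)=0$. The inertia of the shell contributes at most $C\sqrt{\rho_s}\,(1+\int_0^t\|\dot h\|_{H^2})\le C\sqrt{\rho_s/D}$. The linear inertia terms of the fluid contribute at most
$$
C\sqrt{\rho_f}+C\rho_f\int_0^t\|\nabla\bu\|\|\dot h\|_{H^2}\le C\sqrt{\rho_f}+\frac{C\rho_f}{\sqrt{\mu D}}\le C\sqrt{\rho_f/D}.
$$
In the convective term we use \eqref{wgrad} and \eqref{column}:
\begin{align*}
\rho_f|{\sf c}(\bu,\bw)|&\le C\rho_f\int_{\Omega_h}\Big(\frac{|\bu|^2}{h^2}+K\frac{|\bu|^2}h+|\Psi''||u_1||u_2|\Big)\\
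&\le C\rho_f\|\nabla\bu\|^2+C\rho_f\|\bu\|\|\nabla\bu\|\big(K+\|\Psi''\|\big)\\
&\le C\cD+C\sqrt\cD\,(1+\|g''\|).
\end{align*}
Since $m(0)\le C\mu$, we have shown that
\begin{equation}\label{err0}
|\Err(t)|\le C\mu+C\Big(\frac{\rho_f+\rho_s}D\Big)^{1/2}+C\int_0^t\Big(\cD+\sqrt\cD\,(1+m+\|g''\|)\Big).
\end{equation}

{\bf Step 4: Conclusion.} We have $\Pi(h)\le C-\frac12\|g''\|^2$ and $D|\cR(\dot h',g)|\le CD\|\dot h\|_{H^2}\|g''\|$. Thus \eqref{balance}, \eqref{err0} and \eqref{Ebounds} give
$$
m(t)+\frac D2\|g''(t)\|^2+\frac14\int_0^t\|g''\|^2\le C+C\int_0^t\sqrt\cD\;m .
$$
Gronwall's lemma yields the first bound in \eqref{gapbound}, and then \eqref{err0} implies \eqref{err}. Finally, if $z_1$ is a minimum point of $h(t)$, then $h\le h(z_1)+C|z-z_1|^{3/2}$. Hence $\int_Ih^{-1}\ge c\,h(z_1)^{-1/3}$, and $h\ge c\mu^3$.
\qed

We will use the following closure property twice.

\begin{lemma}\label{usc}
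Suppose that $h_n(t)\in\cK$, that $h_n\to h$ in $L^2((0,t')\times I)$, and that $g_n=\xi h_n'$ is bounded in $L^2(0,t';H^2)$. Then $\limsup\int_0^{t'}\Pi(h_n)\le\int_0^{t'}\Pi(h)$.
\end{lemma}

\proof
By interpolation, $h_n\to h$ and $g_n\to g$ in $L^2(0,t';H^1)$. Hence $\xi h_n''\to\xi h''$ in $L^2$. Since $\xi'^2\le C\xi$ and $h_n''$ is bounded, also $\xi'h_n''\to\xi'h''$ in $L^2$. Each term in $\cR(h_n',g_n)$ is now the product of a strongly and a weakly convergent factor, and the norm of $g_n''$ is weakly lower semicontinuous.
\qed

\section{Convergence as the viscosity vanishes}

In this section $D$ is fixed. Consider weak solutions $(\bu_n,h_n)$ whose parameters satisfy
\begin{equation}\label{regime}
\mu\to0,\qquad\rho_f/\mu\to0,\qquad\rho_s\to0 .
\end{equation}
By \eqref{Ebounds} and \eqref{gapbound}, along a subsequence,
\begin{equation}\label{conv}
\begin{array}{ll}
h_n\rightharpoonup h&\text{weakly in }H^1(0,T;H^2(I)),\\
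h_n\to h&\text{in }C([0,T];C^1(\bar I))\cap C([0,T];C^2[-1+d,1-d]).
\end{array}
\end{equation}
We call any such $h$ a {\bf limit motion} with damping $D$. It takes values in $\cK$, and it may have zeros. For a limit motion define
$$
\tilde h=h+D\dot h,\qquad F=24\ddot b,\qquad\Delta(t)=12v^2-12\dot b(t)^2-\cE(h(t))-D\int_0^t\|\dot h''\|^2 .
$$

\begin{proposition}\label{limitmotion}
Every limit motion has the following properties.
\begin{enumerate}
\item $\dot b_n\to\dot b$ in $L^\infty(0,T)$, $\dot b(0)=-v$, and $\|F\|_{L^2(0,T)}+\|g\|_{L^2(0,T;H^2)}\le C$.
\item For a.e.\ $t$, the function $\tilde h(t)$ is a polynomial of degree at most four on each component of $\{h(t)>0\}$. It has degree at most three on the components adjacent to $\pm1$, and $F=2\tilde h'''(1)$.
\item For a.e.\ $t$ we have $\limsup\int_0^t\cD_n\le\Delta(t)$. In particular, $\Delta\ge0$, and
\begin{equation}\label{entropy}
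\int_0^t\Pi(h)\ge-C\sqrt D-C\sqrt{\Delta(t)} .
\end{equation}
\end{enumerate}
\end{proposition}

\proof
Let $\psi\in\cX$ be smooth and independent of time, and suppose that $h$ is positive on the support of $\Psi$ during a closed time interval. On that interval the fluid terms in \eqref{WF} and the inertia of the shell are bounded by a constant times
$$
\sqrt\mu+\rho_f/\mu+\sqrt{\rho_f/D}+\sqrt{\rho_s}\to0 .
$$
By \eqref{ends} we can choose $\psi$ with $\psi(1)=1$ which is admissible on all of $[0,T]$. For this choice,
$$
24\dot b_n(t)=-24v-\int_0^t\int_I\cM_n\psi''+o(1)
$$
uniformly in $t$. The integral converges uniformly, and Statement 1 follows with \eqref{Ebounds} and \eqref{gapbound}.

For general $\psi$ we obtain $F\psi(1)+\int_I\cM\psi''=0$ a.e.\ on the time interval. By using countably many intervals and test functions, we see that for a.e.\ $t$ this holds for all smooth $\psi\in\cX$ with $\Psi$ supported in $\{h(t)>0\}$. If $\Psi$ vanishes near $\pm1$, it gives $\cM'''=0$ on $\{h(t)>0\}$. For general $\Psi$ it then reads
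$$
\big(F-2\cM'(1)\big)\psi(1)+2\cM''(1)\Psi(1)=0 .
$$
Since $\cM=\tilde h''$, this is Statement 2.

The first part of Statement 3 follows from \eqref{EI} by lower semicontinuity. To obtain \eqref{entropy}, we discard the non-negative terms $m(t)$ and $\frac D2\|g''(t)\|^2$ in \eqref{balance}, note that $D\int_0^T|\cR(\dot h',g)|\le C\sqrt D$, and apply \eqref{err} and Lemma~\ref{usc}.
\qed

\begin{lemma}\label{flight}{\bf (Free flight)}
A limit motion satisfies $h=\beta+\kappa z^2/2$ on $[0,t_0]$. If at some time $t'$ we have $b>0$, $\dot b>0$ and $\min h>0$, then on $[t',T]$ the function $h$ is positive, $\dot b$ is constant, and $\eta(t)=\exp(-(t-t')/D)\,\eta(t')$.
\end{lemma}

\proof
While $h$ is positive, $\cM$ is even and affine, with mean $\kappa$. Hence $\cM=\kappa$, $F=0$ and $\eta+D\dot\eta=0$. This gives the first assertion. In the second situation, $h+D\dot h=b+D\dot b+\kappa z^2/2>0$ as long as $h$ is positive. So $h(t)\ge\exp(-(t-t')/D)\,h(t')$, and $h$ never vanishes.
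\qed

\section{The limiting problem and the rebound}\label{sec:limit}

We now let the damping tend to zero. Assume $T>t_2$. In this section $h_n$ denotes a sequence of limit motions with dampings $D_n\to0$. By Proposition~\ref{limitmotion} and \eqref{Ebounds}, along a subsequence,
\begin{gather*}
b_n\to b\ \text{ in }C^1[0,T],\qquad F_n\rightharpoonup F=24\ddot b\ \text{ in }L^2(0,T),\\
\|\tilde h_n(t)-h_n(t)\|_{H^2}\to0\ \text{ for a.e.\ }t .
\end{gather*}
Define the release times
$$
\tau_n=\inf\{t:\ b_n(t)>0,\ \dot b_n(t)>0,\ \min h_n(t)>0\},
$$
with $\tau_n=T$ if the set is empty. We may assume that $\tau_n\to\tau$. If $\tau<T$, then $b(\tau)\ge0$ and $\dot b(\tau)\ge0$. Since $b=\beta$ on $[0,t_0]$, we have $\tau>t_0$.

\subsection{The force on the frame}

The sequence $h_n$ has no uniform regularity in time, so we argue at fixed $t$. Let
$$
{\mathcal T}=\{t\in(t_0,\tau):\ b(t)<0,\ \text{ or }\ b(t)>0\text{ and }\dot b(t)>0\}.
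$$
For $t\ge t_0$ define the energy deficit $Y=12v^2-12\dot b^2-W^*(b)$. With $G=F^*(b)-F$, it satisfies
\begin{equation}\label{Ydot}
\dot Y=G\,\dot b .
\end{equation}

\begin{lemma}\label{force}
For a.e.\ $t\in{\mathcal T}$ we have $Y\ge0$ and
\begin{equation}\label{stabY}
0\le G\le CY^{2/3},\qquad(1-s^*)G\le CY,\qquad k^*G\le12Y .
\end{equation}
On ${\mathcal T}\cap\{Y=0\}$, the sequences $\|h_n(t)-h^*_{b(t)}\|$ and $\Delta_n(t)$ tend to zero in measure.
\end{lemma}

\proof
Fix $t\in{\mathcal T}$ outside the exceptional null sets, and take any subsequence along which $\|g_n''(t)\|$ is bounded. By Fatou's lemma, one exists for a.e.\ $t$. Along a further subsequence, $h_n(t)$ and $\tilde h_n(t)$ converge in $C^1$, and weakly in $H^2$, to some $\bar h\in\cK$ with $\xi\bar h'\in H^2$.

By Statement 2 of Proposition~\ref{limitmotion}, $\bar h$ has the piecewise polynomial form of a contact equilibrium, and $F_n(t)\to2\bar h'''(1)$. In view of \eqref{ends}, $\bar h\in H^3(I)$. The function $\bar h$ also has a zero. Indeed, if $b(t)<0$ and $\bar h$ were positive, it would be the parabola $b(t)+\kappa z^2/2$, which is negative at the origin. If $b(t)>0$ and $\dot b(t)>0$, then $h_n(t)$ has a zero for large $n$, because $t<\tau_n$. Thus $\bar h$ is a contact equilibrium.

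By lower semicontinuity,
$$
\cE(\bar h)-W^*(b(t))+\limsup\Delta_n(t)\le Y(t).
$$
Lemma~\ref{stability} now shows that $Y(t)\ge0$, and that $F^*(b(t))-F_n(t)$ converges to a point of the closed interval $\mathcal J(t)$ of numbers $G$ allowed by \eqref{stabY}. If $Y(t)=0$, it also shows that $\bar h=h^*_{b(t)}$ and $\Delta_n(t)\to0$.

For each $N$, the distance from $F^*(b)-F_n$ to $\mathcal J$, multiplied by the indicator function of $\{\|g_n''\|\le N\}$, therefore tends to zero a.e.\ on ${\mathcal T}$. The set $\{t:\|g_n''\|>N\}$ has measure at most $C/N^2$. So the distance tends to zero in measure. It is bounded in $L^2$, and hence tends to zero in $L^1({\mathcal T})$. Since $\mathcal J(t)$ is convex, the weak limit satisfies \eqref{stabY}. The last assertion is obtained in the same way.
\qed

\begin{proposition}\label{follow}
We have $b=\beta$ on $[0,\min\{\tau,t_2\}]$, and $\tau\ge t_1$.
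\end{proposition}

\proof
Let $\bar t\in[t_0,\min\{\tau,t_2\}]$ be the largest time such that $b=\beta$ on $[0,\bar t]$, and suppose that $\bar t<\min\{\tau,t_2\}$. Then $Y(\bar t)=0$, and a small interval $(\bar t,\bar t+a)$ is contained in ${\mathcal T}$. We claim that $Y=0$ on this interval if $a$ is small enough. By \eqref{stabY}, the claim gives $F=F^*(b)$, and so $b=\beta$ beyond $\bar t$, a contradiction.

{\bf Case 1: $b(\bar t)\ne-\kappa/6$.} One of $1-s^*$ and $k^*$ is bounded below near $\bar t$. By \eqref{Ydot} and \eqref{stabY}, $\dot Y$ is bounded by a multiple of $Y$, and the claim follows from Gronwall's lemma.

{\bf Case 2: $b(\bar t)=-\kappa/6$ and $\dot b(\bar t)<0$.} Here $\dot Y=G\dot b\le0$, while $Y\ge0$.

{\bf Case 3: $b(\bar t)=-\kappa/6$ and $\dot b(\bar t)\ge0$.} Near $\bar t$ we have $F\ge F^*(b)-CY^{2/3}>0$. So $\dot b>0$ on the interval, and $k^*=\kappa+6b$ increases from zero. The first and third bounds in \eqref{stabY} give
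$$
\dot Y\le CY^{2/3}\,\frac{dk^*}{dt},\qquad k^*\dot Y\le2Y\,\frac{dk^*}{dt}.
$$
The first inequality implies $Y\le C(k^*)^3$, so $Y/(k^*)^2\to0$ as $t\downarrow\bar t$. The second says that $Y/(k^*)^2$ is non-increasing. Hence $Y=0$.

This proves the first assertion. If $\tau<t_1$, then $\beta(\tau)=b(\tau)\ge0$ with $\tau\in(t_0,t_1)$, which is impossible.
\qed

\subsection{Passing to the limit}

By Proposition~\ref{follow}, $Y=0$ on $(t_0,\min\{\tau,t_2\})$, and this interval is contained in ${\mathcal T}$ up to one point. By Lemma~\ref{force}, $h_n\to h^*_\beta$ in $L^2$ there, and $\Delta_n\to0$ a.e.\ along a subsequence. We pass to the limit in \eqref{entropy}, using Lemma~\ref{usc} and \eqref{Pistar}, and obtain
$$
A^*(t)\ge0\qquad\text{for }t_0\le t\le\min\{\tau,t_2\}.
$$
If $\lambda>\lambda_c$, Lemma~\ref{ODE} forces
\begin{equation}\label{tau}
t_1\le\tau\le t_* .
\end{equation}
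By Lemma~\ref{flight}, the motion is free after $\tau_n$. Since $\dot\beta$ decreases on $[t_1,t_2]$,
\begin{equation}\label{exit}
\dot b(t)=\dot\beta(\tau)\ge e(\lambda)v,\qquad b(t)\ge e(\lambda)v\,(t-t_*),\qquad t\in[t_*,T].
\end{equation}
The same lemma shows that $\eta_n\to0$ uniformly on $[t_*+\eps,T]\times I$ for each $\eps>0$. We can now state the main result.

\begin{theorem}\label{main}{\rm\bf (Main Theorem -- The Navier-Stokes Case)}
Let $\kappa,v,b_0>0$ with $\lambda=6v/\kappa>4/(3\pi)$. Let $e(\lambda)>0$ be given by \eqref{restitution}, and let $t_0<t_*<t_2$ be the times defined by \eqref{beta} and Lemma~\ref{ODE}. Fix $T>t_2$ and $\eps>0$.

Then there is a $D_*>0$, and for each $D\in(0,D_*)$ a $\delta>0$, with the following property. If
$$
0<\mu\le\delta,\qquad0\le\rho_f\le\delta\mu,\qquad0\le\rho_s\le\delta,
$$
then Problem~\ref{FSI} has a weak solution on $[0,T]$, and every weak solution satisfies:
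\begin{enumerate}
\item {\rm (No contact)} $h\ge c\mu^3$ on $[0,T]\times\bar I$.
\item {\rm (Impact)} $|\dot b+v|\le\eps$ a.e.\ on $(0,t_0)$, and $h(t_0,0)\le\eps$.
\item {\rm (Rebound)} For a.e.\ $t\in(t_*+\eps,T)$,
$$
\dot b(t)\ge e(\lambda)v-\eps,\qquad\min_zh(t,z)\ge e(\lambda)v\,(t-t_*)-\eps .
$$
\end{enumerate}
\end{theorem}

\proof
Existence and Statement 1 are contained in Propositions~\ref{existence} and~\ref{gap}. We claim that there is a $D_*\le1$ such that every limit motion with $D<D_*$ satisfies the inequalities of Statement 3 on $(t_*+\eps,T)$ with the error $\eps/2$. Otherwise there would be a sequence of limit motions with $D_n\to0$ violating them, and this contradicts \eqref{exit} and the convergence of $b_n$ and $\eta_n$. By Lemma~\ref{flight}, limit motions satisfy Statement 2 with no error.

Now fix $D<D_*$. If no $\delta$ had the stated property, there would be weak solutions satisfying \eqref{regime} and violating Statement 2 or 3. By \eqref{conv} and Proposition~\ref{limitmotion}, a subsequence converges to a limit motion, with $h$ and $\dot b$ converging uniformly. This is a contradiction.
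\qed

In Theorem~\ref{main} the body and the ratio $\rho_f/\mu$ can be kept fixed while $\mu\to0$. By \eqref{EI}, the exit speed is at most $v+O(\rho_f+\rho_s)$. With Lemma~\ref{ODE}, this shows that the impact becomes perfectly elastic as $\lambda\to\infty$.

\section{The Stokes case}\label{sec:stokes}

In Section~\ref{sec:limit} only one half of the law \eqref{law} was used. We now prove the full law when $\rho_f=\rho_s=0$ and $\lambda<1$. We first determine the shape of the shell.

\begin{lemma}\label{convex}
Let $k_0:=\kappa(1-\lambda\sqrt{1+D^2})>0$. Then every limit motion satisfies $h''\ge k_0$ and $\Delta=0$. For a.e.\ $t$,
\begin{equation}\label{shape}
\cM=\kappa+\frac F4(2|z|-1),\qquad h(t,0)+D\dot h(t,0)=b+D\dot b+\frac F{24}.
\end{equation}
Furthermore, $F=0$ a.e.\ on $\{h(t,0)>0\}$, whereas a.e.\ on $\{h(t,0)=0\}$,
\begin{equation}\label{contactF}
F=-24(b+D\dot b),\qquad h''(t,0)=\kappa+6b .
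\end{equation}
\end{lemma}

\proof
Suppose that on some interval $[0,t']$ the function $h$ vanishes at most at $z=0$. Then $\cM$ is even, has mean $\kappa$, and is affine on $(0,1)$ with slope $F/2$. This is the first identity in \eqref{shape}, and the second follows by integrating twice. When $h(t,0)>0$ we know that $F=0$.

Since $h''+D\dot h''=\cM$, we have $h''=\kappa+\vartheta(t)(2|z|-1)$ for some function $\vartheta$, and then $h(t,0)=b+\vartheta/6$. On the set $\{h(t,0)=0\}$ we have $\dot h(t,0)=0$ a.e., and \eqref{contactF} follows. On this set $\cE(h)=12b^2$, so $\Delta\ge0$ gives $b^2+\dot b^2\le v^2$. Thus $|F|\le4\kappa\lambda\sqrt{1+D^2}$ and $\cM\ge k_0$, which implies $h''\ge k_0$ on $[0,t']$.

By \eqref{ends} and the continuity in \eqref{conv}, $h$ vanishes at most at $z=0$ for a short time after $t'$. So we may take $t'=T$. Finally,
$$
-\dot\Delta=F\dot b+\int_I\cM\dot h''=F\dot h(t,0)=0\quad\text{a.e.}
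$$
\qed

\begin{proposition}\label{contactlaw}{\bf (The contact law)}
Let $\lambda\sqrt{1+D^2}<1$, and let $h$ be the limit \eqref{conv} of weak solutions with $\rho_f=\rho_s=0$. Then, for a.e.\ $t$,
$$
m_n(t)\to A(t):=\int_0^t(\kappa+6b)F .
$$
Consequently $A\ge0$, and $A(t)=0$ whenever $h(t,0)>0$.
\end{proposition}

\proof
Here constants may also depend on $D$ and $k_0$. In Steps 1 and 2 we work with the $n$-th weak solution, for large $n$, and omit the index. Put $\ell(t)^2=h(t,0)$. By \eqref{conv}, Lemma~\ref{convex} and \eqref{gapbound},
\begin{equation}\label{neck}
c(\ell^2+z^2)\le h\le C(\ell^2+z^2),\qquad|h'|\le C|z|,\qquad\mu/\ell\le C .
\end{equation}
For a.e.\ $t$ and all even $\psi\in H^2_0(I)$, equation \eqref{WF} reduces to
\begin{equation}\label{static}
\int_I\cM\psi''=-\mu\int_{\Omega_h}\nabla\bu:\nabla\bw .
\end{equation}
The right-hand side is continuous in $\psi\in H^1$, so $\cM\in L^2(0,T;H^1)$. Since
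\begin{equation}\label{relax}
h''(t)=\kappa\exp(-t/D)+\frac1D\int_0^t\exp(-(t-t')/D)\,\cM(t')\,dt',
\end{equation}
also $h\in H^1(0,T;H^3)$. We need uniform bounds.

{\bf Step 1: The shear force does not concentrate at $z=0$.} Let $B=\|\dot h''\|_{L^\infty}$. Then $|Q-\dot h(t,0)z|\le B|z|^3$ and $|\Psi|\le|z|\,\|\psi\|_{L^\infty}$. By \eqref{neck},
$$
\mu\int_I\frac{z^4}{h^3}\le C,\qquad\sqrt\mu\,\cN(\Psi)\le C\|\psi\|_{L^\infty}+C\sqrt\mu\,\|\psi'\| .
$$
Thus \eqref{static} and \eqref{Reynolds} give
$$
\Big|\int_I\cM\psi''+12\mu\dot h(t,0)\int_I\frac{z\Psi}{h^3}\Big|\le C(B+\sqrt\cD)\|\psi\|_{L^\infty}+C\sqrt{\mu\cD}\,\|\psi'\| .
$$
For $\psi=(1-z^2)^2$ we have $z\Psi\ge z^2/2$. This choice shows that
$$
\mu|\dot h(t,0)|\int_I\frac{z^2}{h^3}\le CS,\qquad S:=\|\cM\|+B+\sqrt\cD .
$$
Returning to general $\psi$, and using $\|\psi\|_{L^\infty}\le\|\psi'\|_{L^1}$, we obtain
$$
\Big|\int_I\cM'\psi'\Big|\le CS\|\psi'\|_{L^1}+C\sqrt{\mu\cD}\,\|\psi'\| .
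$$
By density, $\psi'$ may be any odd $L^2$ function. Taking for it the restriction of $\cM'$ to $(-a,a)$ gives
\begin{equation}\label{noconc}
\|\cM'\|_{L^2(-a,a)}\le C\sqrt a\,S+C\sqrt{\mu\cD},\qquad0<a\le1 .
\end{equation}
By \eqref{relax} and $D\dot h''=\cM-h''$, for every $\gamma>0$,
$$
\|B\|_{L^2(0,T)}\le C+C\|\cM\|_{L^2(0,T;L^\infty)}\le C_\gamma+\gamma\|\cM'\|_{L^2(0,T;L^2)} .
$$
We use this in \eqref{noconc} with $a=1$ and $\gamma$ small. It follows that $S$ is bounded in $L^2(0,T)$, that $\cM$ is bounded in $L^2(0,T;H^1)$, and that
\begin{equation}\label{inner}
\|\cM'\|_{L^2((0,T)\times(-a,a))}\le C(\sqrt a+\sqrt\mu).
\end{equation}

{\bf Step 2: The shear force away from $z=0$.} If $\psi$ vanishes on $(-a,a)$, then \eqref{static} and \eqref{neck} give $|\int_I\cM'\psi'|\le C_a\sqrt{\mu\cD}\,\|\psi'\|$. The derivatives of such $\psi$ are dense among the functions with zero mean in $L^2(a,1)$. Hence $\cM'$ differs from its mean over $(a,1)$ by at most $C_a\sqrt\mu$ in $L^2((0,T)\times(a,1))$.

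{\bf Step 3: The limit.} The means in Step 2 converge weakly in $L^2(0,T)$. Differentiating \eqref{relax} in $z$, and using Step 2 and \eqref{inner}, we find that $h_n'''\to h'''$ strongly in $L^2((0,T)\times I)$. By \eqref{Rid}, identity \eqref{balance} can be written as
$$
m_n(t)=-\int_0^t\int_I\cM_n'\,(\xi^2h_n')''+\Err_n(t).
$$
The error tends to zero by \eqref{err}, Proposition~\ref{limitmotion}, and the equality $\Delta=0$. In the integral, $\cM_n'$ converges weakly to $\frac F2\,{\rm sign}\,z$ and the other factor converges strongly. The limit is $\int_0^tF\,h''(\cdot,0)$, which equals $A(t)$ by Lemma~\ref{convex}. The last assertion follows because $m_n\ge0$, $m_n(t)\to0$ when $h(t)$ is positive, and $A$ is continuous.
\qed

\begin{theorem}\label{mainStokes}{\rm\bf (Main Theorem -- The Stokes Case)}
Let $\rho_f=\rho_s=0$ and $\lambda<1$. Fix $T>t_2$ and $\eps>0$. Then there is a $D_*>0$, and for each $D\in(0,D_*)$ a $\delta>0$, such that for $0<\mu\le\delta$ every weak solution of Problem~\ref{FSI} on $[0,T]$ has the following property.
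\begin{enumerate}
\item If $\lambda>4/(3\pi)$, then $\|b-b_*\|_{W^{1,\infty}(0,T)}\le\eps$, where $b_*=\beta$ on $[0,t_*]$ and $b_*(t)=\beta(t_*)+e(\lambda)v(t-t_*)$ afterwards. Here $e(\lambda)=-\cos\theta$, where $\theta\in(\pi,3\pi/2)$ solves
$$
4(1-\cos\theta)=\lambda(2\theta-\sin2\theta).
$$
\item If $\lambda\le4/(3\pi)$, then $b\le v+\eps$ on $[t_0,T]$. Since $T$ is arbitrary and $v$ is the amplitude of the attached motion, the body does not escape from the wall.
\end{enumerate}
\end{theorem}

\proof
As in the proof of Theorem~\ref{main}, it suffices to consider limit motions $h_n$ with $D_n\to0$, now obtained with $\rho_f=\rho_s=0$, and to prove the statements for their limit $b$ with $\eps=0$. The functions $A_n$ of Proposition~\ref{contactlaw} converge uniformly to $A=\int_0^t(\kappa+6b)F\ge0$.

Let $\lambda>\lambda_c$. By \eqref{tau}, $\tau_n<T$ for large $n$, and so $A_n(\tau_n)=0$. By Proposition~\ref{follow}, $A=A^*$ on $[t_0,\tau]$. Hence $A^*(\tau)=0$ and $\tau=t_*$. Statement 1 now follows from \eqref{exit} and \eqref{explicit}.

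Let $\lambda\le\lambda_c$. By Lemma~\ref{convex}, $F_n$ equals either $0$ or $-24(b_n+D_n\dot b_n)$. The second identity in \eqref{shape} gives $F\ge-24b$ in the limit. Therefore $\ddot b=-b$ where $b<0$, and $\ddot b\le0$ where $b>0$. By Proposition~\ref{contactlaw}, we also have $\ddot b=-b$ where $A>0$.

Let $t'\ge t_0$ be the left end point of a component of $\{b>0\}$. By concavity, $v_1=\dot b(t')>0$, and by the energy inequality, $v_1\le v$. Then $t'>t_0$, and $b=v_1\sin(t-t')$ on $[t'-\pi,t']$. We have $A(t'-\pi)\ge0$ and $6v_1/\kappa\le\lambda_c$. So Lemma~\ref{ODE}, applied with the speed $v_1$, shows that $A>0$ on $[t',t'+\pi/2)$ for as long as this formula for $b$ holds. Hence the formula persists until $\min\{t'+\pi/2,T\}$. By concavity, $b\le v_1\le v$ on the whole component.
\qed

Thus the limit is not the Signorini contact problem, which would release the body at time $t_1$ with its full speed $v$. Proposition~\ref{contactlaw} also gives the thickness of the film during the apparent contact. At a.e.\ time with $A(t)>0$, the $C^2$ convergence in \eqref{conv} and the definition of $m$ yield
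$$
\frac{h_n(t,0)}{\mu^2}\to\frac{72\pi^2}{(\kappa+6b(t))\,A(t)^2}.
$$

\section{Appendix: Existence of weak solutions}

We prove Proposition~\ref{existence} by a Galerkin method with a basis carried by the moving domain, as in \cite{SS}. All parameters are fixed. Choose $h_{\min}>0$ smaller than $b_0$ and than the lower bound in \eqref{gapbound}.

{\bf Approximate solutions.} Take increasing finite-dimensional subspaces $\cX_j\subset\cX$ and ${\mathcal Y}_j\subset\{\phi\in\cH:\psi_\phi=0\}$ with dense unions. Let $\cH_j$ be spanned by ${\mathcal Y}_j$ and the functions $\Psi\chi$ with $\psi\in\cX_j$. We arrange that every $\cH_j$ contains the stream function of $\bu_0$. Put $\rho_j=\rho_f+1/j$ and
$$
{\sf m}_j(h;\phi,\tilde\phi)=\rho_j\int_{\Omega_h}\bq_h[\phi]\cdot\bq_h[\tilde\phi]+\rho_s\int_I\psi_\phi\psi_{\tilde\phi}+24\psi_\phi(1)\psi_{\tilde\phi}(1).
$$
We look for $\phi_j(t)\in\cH_j$ and $h_j(t)\in h_0+\cX_j$ with $\dot h_j=\psi_{\phi_j}$, such that \eqref{WF} holds with $\rho_j$ in place of $\rho_f$ for test functions with values in $\cH_j$.

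While $h_j>0$, this is a system of ordinary differential equations with smooth coefficients and the positive definite mass matrix ${\sf m}_j$. Testing with $\phi_j$ gives \eqref{EI} with equality. So the solution exists up to the first time $T_j$ at which $\min h_j=h_{\min}$, where $T_j=T$ if there is no such time in $[0,T]$. By \eqref{Ebounds} the $h_j$ are equicontinuous, and we may assume that $T_j\to T'>0$. On each interval $[0,T'']$ with $T''<T'$, a subsequence satisfies
$$
\phi_j\rightharpoonup\phi\ \text{ in }L^2(\cH),\qquad h_j\rightharpoonup h\ \text{ in }H^1(H^2),\qquad h_j\to h\ \text{ in }C(C^1).
$$
In what follows, fluid quantities are compared on the reference domain $\Omega$.

{\bf Compactness of the velocities.} The functionals ${\sf m}_j(h_j;\phi_j,\cdot)$ are bounded, uniformly in $j$ and $t$, with respect to the norm $\|\tilde\phi\|_{H^1}+\|\psi_{\tilde\phi}\|_{L^\infty}$. They therefore lie in a compact subset of $\cH'$. For fixed $\tilde\phi\in\cH_i$, the time derivative of ${\sf m}_j(h_j;\phi_j,\tilde\phi)$ is bounded in $L^{3/2}(0,T'')$. This follows from the equation, the energy bounds, and the inequalities
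$$
\|\bu\|_{L^4}^2\le C\|\bu\|\|\nabla\bu\|,\qquad\|\bu\|_{L^3(\Gamma)}^3\le C\|\bu\|\|\nabla\bu\|^2 .
$$
By the Arzel\`a-Ascoli theorem, the functionals converge in $C([0,T''];\cH')$ along a subsequence. Pairing them with $\phi_j-\phi$, we conclude that
$$
\int_0^{T''}{\sf m}_j(h_j;\phi_j-\phi,\phi_j-\phi)\to0 .
$$
Thus $\sqrt{\rho_j}\,\bu_j$, $\sqrt{\rho_s}\,\dot h_j$ and $\dot b_j$ converge strongly in $L^2$. By the two inequalities above, $\sqrt{\rho_j}\,\bu_j$ also converges in $L^2(L^4)$, and its trace converges in $L^2(L^3(\Gamma))$.

{\bf Compactness of the curvature.} Let $P_j$ be the orthogonal projection of $\cX$ onto $\cX_j$, and set $\psi_j=h_j-h_0-P_j(h-h_0)$. Then $\psi_j(0)=0$, $\psi_j\rightharpoonup0$ in $H^1(H^2)$, and $\psi_j\to0$ in $C(C^1)$. The extensions \eqref{w} satisfy $\bw_j\to0$ in $L^\infty(H^1)$ and $\partial_t\bw_j\rightharpoonup0$ in $L^2(L^2)$. When we test with $\Psi_j$, all terms except the one containing $\cM_j$ therefore tend to zero. Hence $\int_0^{T''}\int_I\cM_j\psi_j''\to0$. The difference $\cM_j-\psi_j''-D\dot\psi_j''$ converges strongly in $L^2$, so
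$$
\int_0^{T''}\|\psi_j''\|^2+\frac D2\|\psi_j''(T'')\|^2\to0 .
$$
It follows that $h_j\to h$ in $L^2(H^2)$.

{\bf Passing to the limit.} For $\tilde\phi\in C^1([0,T];\cH_i)$, the fields $\bq_{h_j}[\tilde\phi]$ now converge strongly in $L^2(H^1)$ and are bounded in $L^\infty(H^1)$. Their time derivatives converge weakly in $L^2(L^2)$. We can thus pass to the limit in each term of \eqref{WF}, and extend the result to all test functions by density. The energy inequality follows by lower semicontinuity.

We have obtained a weak solution on each interval $[0,T'']$ and, by the uniform bounds, on $[0,T']$. If $T_j<T$ for infinitely many $j$, then $\min h(T')=h_{\min}$, which contradicts Proposition~\ref{gap}. Hence $T'=T$.
\qed

\end{document}
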